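\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\prs}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

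\title{Nilpotent Galois groups of class two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much of a number field is visible in the nilpotent quotients of its maximal pro-$p$ Galois group. We prove that an isomorphism between quotients of class two permutes the tame inertia subgroups of the abelianizations, which answers a question of Koymans and Pagano. We then show, for odd $p$ and assuming Bunyakovsky's conjecture, that the quotient of class three for a $p$-rational field without $p$th roots of unity depends only on two integers. In particular, it does not determine the field.
\end{abstract}

\section{Introduction}

This article concerns two questions of Koymans and Pagano on nilpotent quotients of absolute Galois groups of number fields. The first asks what an isomorphism between two such quotients must preserve, and the second asks when isomorphisms exist. We answer the first unconditionally. We answer the second in its first open case, but only for odd primes and under a standard conjecture on prime values of polynomials.

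Let $p$ be a prime, and let $F$ be a number field with absolute Galois group $G_F$. We write $T_F$ for the set of finite primes $v$ of $F$ with norm $\N v \equiv 1 \bmod p$, and we write $r_v$ for the largest power of $p$ dividing $\N v - 1$. These are the only finite primes away from $p$ that can ramify in a $p$-extension of $F$. The groups that interest us are
\begin{itemize}
\item the maximal pro-$p$ quotient $P_F$ of $G_F$,
\item the maximal quotient $P_F^{(c)}$ of $P_F$ that is nilpotent of class at most $c$, and
\item the abelianization $A_F = P_F^{(1)}$, with its inertia and decomposition subgroups $I_v \subseteq D_v$.
\end{itemize}

By the theorem of Neukirch and Uchida, $G_F$ determines $F$. Sa\"idi and Tamagawa \cite{st} showed that its maximal three-step solvable quotient suffices. Shimizu \cite{shimizu} has recently shown that $P_F$ suffices if $p = 2$ or $F$ has a complex place, assuming the weak $p$-adic Schanuel conjecture, of which a proof has been announced. In the other direction, Koymans and Pagano \cite{kp} proved that the fields
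\begin{equation} \label{five}
\Q(\sqrt{-11}),\quad \Q(\sqrt{-19}),\quad \Q(\sqrt{-43}),\quad \Q(\sqrt{-67}),\quad \Q(\sqrt{-163})
\end{equation}
have isomorphic groups $P_F^{(2)}$ for every $p$.

The isomorphisms of \cite{kp} are built by shuffling primes, and its authors ask whether every isomorphism is such a shuffle, up to twisting by a character with central values \cite[Section 1.4]{kp}. Two isomorphisms that agree on abelianizations differ by such a twist. We therefore read the question as asking whether the map on abelianizations must match up the primes of the two fields. It must, and not only for the fields of \cite{kp} (see Theorem \ref{shuffle}).

\begin{thmA}
Let $K$ and $L$ be number fields. If $p = 2$, suppose that they are totally imaginary and unramified at $2$. Let $\phi \colon A_K \to A_L$ be induced by an isomorphism $P_K^{(2)} \to P_L^{(2)}$. Then there is a unique bijection $v \mapsto v'$ from $T_K$ to $T_L$ with $\phi(I_v) = I_{v'}$. It satisfies $r_v = r_{v'}$ and
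$$
\phi(D_v) + r_vA_L = D_{v'} + r_vA_L.
$$
\end{thmA}

In the presence of enough roots of unity, valuations are known to be detected by quotients of class two: see \cite{em} and \cite{topaz}, as well as \cite{pscl} for the related case of Witt rings of global fields. Theorem A requires no roots of unity, and it recovers the inertia groups exactly. We prove it in Section \ref{two} by showing that a cup product pairing of rank two is concentrated at one prime.

Question 2 of \cite{kp} asks whether the isomorphisms persist in higher nilpotency class. As is observed there, the Chebotarev density theorem controls only some of the relevant invariants already in class three. We control the rest by means of \emph{Bunyakovsky's conjecture}. This asserts that a polynomial in $\Z[x]$ that is irreducible over $\Q$ and has positive leading coefficient takes infinitely many prime values, unless some prime divides all of its values.

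Recall that $F$ is \emph{$p$-rational} if the Galois group of its maximal pro-$p$ extension unramified outside $p$ and $\infty$ is free pro-$p$ of rank $r_2(F)+1$, where $r_2(F)$ is the number of complex places. Let $m_F$ be the number of $p$-power roots of unity in $F(\mu_p)$. Our second result is Theorem \ref{classthree}.

\begin{thmB}
Assume Bunyakovsky's conjecture. Let $p$ be odd, and let $K$ and $L$ be $p$-rational number fields that do not contain $\mu_p$. Then $P_K^{(3)} \cong P_L^{(3)}$ if and only if $r_2(K) = r_2(L)$ and $m_K = m_L$.
\end{thmB}

For example, under the conjecture, the fields in \eqref{five} have isomorphic groups $P_F^{(3)}$ for every odd $p$ (see Corollary \ref{example}).

As in \cite{kp}, the isomorphism is constructed by going back and forth, one prime at a time. Each step requires a solution to a lifting problem that is ramified at a single new prime, with prescribed Frobenius element at that same prime. Duality and the Chebotarev density theorem give everything but the last condition. This difficulty is familiar from the work of Khare, Larsen, and Ramakrishna \cite{klr}, who avoid it by using two primes, but Theorem A leaves us no such freedom.

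In Section \ref{lifting}, we express the missing part of the Frobenius element through the power residue symbols of an algebraic integer with its own conjugates. These are versions of the spins of Friedlander, Iwaniec, Mazur, and Rubin \cite{fimr}, whose joint distribution in the quadratic case was found by Koymans and Milovic \cite{km} under a conjecture on character sums. We borrow from \cite{fimr} the observation that spins are periodic under translation by rational integers. The use of prime values of polynomials together with a reciprocity law goes back to \cite{cs}.

We carry out the back-and-forth argument in Section \ref{three}. We do not know how to remove the conjecture from Theorem B, and we prove no such isomorphism for $p = 2$ or for class greater than three. For all $p$ and $c$, we show unconditionally that the groups $P_F^{(c)}$ of the fields in \eqref{five} are at least quotients of one another (see Proposition \ref{allc}).

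\section{Class two} \label{two}

In this section, we prove Theorem A. All number fields in it are assumed to be totally imaginary and unramified at $2$ if $p = 2$. Archimedean places therefore play no role, and ``prime'' means finite prime. Throughout the paper, homomorphisms of profinite groups are continuous, and subgroups are closed.

\subsection{Duality} \label{duality}

Fix a power $r > 1$ of $p$, and set $R = \Z/r\Z$. For a number field $F$, let
$$
X_F = H^1(F,R) = \Hom(A_F,R).
$$
We say that a prime $v$ is \emph{split} if $\mu_r \subset F_v$. A subscript $v$ on a cohomology class denotes its restriction to $F_v$.

\begin{lemma} \label{gw} \
\begin{enumerate}
\item[a.] Suppose that $a \in F^{\times}$ is an $r$th power in $F_v$ for almost all split $v$ and that $r$ divides its valuation at each prime over $p$. Then $a$ is an $r$th power in $F$.
\item[b.] For any finite set $\Sigma$ of split primes, the map $X_F \to \bigoplus_{v \in \Sigma} H^1(F_v,R)$ is surjective.
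\end{enumerate}
\end{lemma}

\begin{proof}
In part a, the Chebotarev density theorem implies that $a$ is an $r$th power in $F(\mu_r)$. Its Kummer class therefore lies in $H^1(\Gal(F(\mu_r)/F),\mu_r)$. This group is trivial if $p$ is odd or $r = 2$, and it has order at most $2$ otherwise \cite[Section 9.1]{nsw}. In the latter case, its nontrivial element is the class of $(1+\sqrt{-1})^r = (-4)^{r/4}$, which has valuation $r/2$ at the primes over $2$. So the class of $a$ is trivial.

For part b, we have $H^1(F(\mu_r),R) \cong F(\mu_r)^{\times}/F(\mu_r)^{\times r}$. By weak approximation, this group contains a class with any prescribed restrictions at the primes over $\Sigma$. The primes in $\Sigma$ split completely in $F(\mu_r)$, so the corestriction of such a class restricts at $v \in \Sigma$ to the sum of the prescribed classes over $v$.
\end{proof}

Let $\rec$ denote the reciprocity map from the id\`ele group $\mathbb{I}_F$ to $A_F$. It induces an isomorphism
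\begin{equation} \label{cft}
\mathbb{I}_F/F^{\times}\mathbb{I}_F^r \xrightarrow{\sim} A_F/rA_F.
\end{equation}
For an id\`ele $z$ in the subgroup $M_F = \prod_v \mu_r(F_v)$, define
$$
\lambda_z \colon H^2(F,R) \to \Q/\Z, \qquad \lambda_z(x) = \sum_v \inv_v(z_v \cup x_v).
$$
Both $\lambda_z$ and $\rec(z)$ are trivial if $z \in \mu_r(F)$.

By Lemma \ref{gw}a, a locally trivial class in $H^1(F,\mu_r)$ is trivial. Poitou--Tate duality then implies the same for $H^2(F,R)$. By local duality, it follows that every homomorphism $H^2(F,R) \to \Q/\Z$ has the form $\lambda_z$ for some $z \in M_F$.

One can recover $\rec(z)$ from $\lambda_z$. Let $\partial$ denote the connecting map $H^1(\,\cdot\,,\Q/\Z) \to H^2(\,\cdot\,,\Z)$ followed by reduction modulo $r$. The cohomological description of the local reciprocity map gives
\begin{equation} \label{bock}
\lambda_z(\partial\psi) = \psi(\rec(z)) \qquad \text{for all } \psi \in \Hom(A_F,\Q/\Z).
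\end{equation}

\subsection{Pairings of rank two}

Each $z \in M_F$ defines a skew-symmetric pairing $\lambda_z(\chi \cup \psi)$ on $X_F$. We denote its radical by $W_z$.

If $z$ is a primitive $r$th root of unity at one split prime $v \in T_F$ and is trivial elsewhere, then Lemma \ref{gw}b and local duality show that $W_z$ is the annihilator of $D_v$. In particular, $X_F/W_z \cong R^2$, and $W_z$ annihilates $\rec(z)$. These two properties characterize such id\`eles.

\begin{proposition} \label{ranktwo}
Let $z \in M_F$. Suppose that $X_F/W_z \cong R^2$ and that $W_z$ annihilates $\rec(z)$. Then there exist $\zeta \in \mu_r(F)$ and a split prime $u \in T_F$ such that $z\zeta^{-1}$ has order $r$ at $u$ and is trivial at every other prime.
\end{proposition}

\begin{proof}
We first find $\zeta$. Let $\chi \in W_z$. The classes $z_v \cup \chi_v \in F_v^{\times}/F_v^{\times r}$ are almost all unramified, so they define an element of $\mathbb{I}_F/\mathbb{I}_F^r$. Every $\psi \in X_F$ annihilates this element, since $\lambda_z(\chi \cup \psi) = 0$. By \eqref{cft}, there is a class $a(\chi) \in H^1(F,\mu_r)$ with
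$$
a(\chi)_v = z_v \cup \chi_v \qquad \text{for all } v.
$$
It is unique by Lemma \ref{gw}a, so it is additive in $\chi$.

Let $\chi'$ and $a(\chi)'$ denote the restrictions of these classes to $F' = F(\mu_r)$. Choosing a generator of $\mu_r$, we may view both as characters with values in $R$. The character $a(\chi)'$ is locally trivial wherever $\chi'$ is, so it is a multiple of $\chi'$ by the Chebotarev density theorem. Thus $\chi' \mapsto a(\chi)'$ is a well-defined endomorphism of the image $W'$ of $W_z$ in $H^1(F',R)$, and it preserves every cyclic subgroup. Such an endomorphism is a scalar. Indeed, an element $\chi_1$ of maximal order generates a direct summand, and by applying the endomorphism to $\chi_1 + \chi_2$ for $\chi_2$ in a complement, one sees that the scalar for $\chi_1$ also works for $\chi_2$. Hence there exists $\zeta \in \mu_r$ such that
$$
a(\chi)' = \zeta \cup \chi' \qquad \text{for all } \chi \in W_z.
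$$
Since $W_z$ has finite index in $X_F$, Lemma \ref{gw}b for a large set $\Sigma$ shows that some $\chi' \in W'$ has order $r$. Both $\chi'$ and $a(\chi)'$ are fixed by $\Gal(F'/F)$, so $\zeta \in F$. Replacing $z$ by $z\zeta^{-1}$, we may suppose that every $a(\chi)'$ is trivial. Then
\begin{equation} \label{locvan}
z_v \cup \chi_v = 0 \qquad \text{for all } \chi \in W_z \text{ and all split } v.
\end{equation}

Next, we treat the split primes. As $X_F/W_z$ contains an element of order $r$, some component $z_u$ has order $r$, and the prime $u$ is then split. For any finite set $\Sigma$ of split primes containing $u$, Lemma \ref{gw}b and \eqref{locvan} give a surjection
$$
R^2 \cong X_F/W_z \to \bigoplus_{v \in \Sigma} z_v \cup H^1(F_v,R).
$$
The summand at $u$ is isomorphic to $H^1(F_u,R)$. This is free over $R$ of rank $2$ if $u \nmid p$ and of rank $2 + [F_u:\Q_p]$ otherwise. It follows that $u \in T_F$, that $W_z$ is the annihilator of $D_u$, and that $z_v = 1$ for all split $v \neq u$.

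Finally, we treat the remaining primes. By assumption, $\rec(z)$ lies in the annihilator $D_u + rA_F$ of $W_z$. By \eqref{cft}, there exists $a \in F^{\times}$ with $a \in z_vF_v^{\times r}$ for all $v \neq u$. Lemma \ref{gw}a shows that $a$ is an $r$th power, so $z_v$ is an $r$th power in $F_v$ for all $v \neq u$. If $v$ is not split, then every $p$-power root of unity in $F_v$ has order dividing $r$, and therefore $z_v = 1$.
\end{proof}

\subsection{The correspondence of primes}

\begin{theorem} \label{shuffle}
Let $\phi \colon A_K \to A_L$ be induced by an isomorphism $P_K^{(2)} \to P_L^{(2)}$. There is a unique bijection $v \mapsto v'$ from $T_K$ to $T_L$ with $\phi(I_v) = I_{v'}$. Moreover, $r_v = r_{v'}$, and $\phi(D_v)$ and $D_{v'}$ have the same image in $A_L/r_vA_L$.
\end{theorem}

\begin{proof}
Fix $v \in T_K$, and take $r = r_v$. A class in $H^2(A_F,R)$ corresponds to a central extension of $A_F$ by $R$, and it inflates to zero in $H^2(F,R)$ if and only if $G_F \to A_F$ lifts to that extension. Any such lift factors through $P_F^{(2)}$. It follows that
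$$
\phi^* \colon H^2(A_L,R) \to H^2(A_K,R)
$$
identifies the kernels of the two inflation maps.

Let $y \in M_K$ be a primitive $r$th root of unity at $v$ and trivial elsewhere, so that $\rec(y)$ generates $I_v$. By the above, $\lambda_y \circ \mathrm{inf} \circ \phi^*$ factors through a subgroup of $H^2(L,R)$. Extending it to the whole group, we obtain $z \in M_L$ with
$$
\lambda_z \circ \mathrm{inf} = \lambda_y \circ \mathrm{inf} \circ \phi^*.
$$
The classes $\chi \cup \psi$ and $\partial\psi$ are inflated from $A_L$. Hence $\phi^*(W_z) = W_y$, and $\rec(z) = \phi(\rec(y))$ by \eqref{bock}. So $z$ satisfies the hypotheses of Proposition \ref{ranktwo}. We obtain $v' \in T_L$ with
$$
r_v \mid r_{v'}, \qquad \phi(I_v) \subseteq I_{v'}, \qquad \phi(D_v) + r_vA_L = D_{v'} + r_vA_L.
$$

The same argument for $\phi^{-1}$ and $v'$ gives $v'' \in T_K$ with $r_{v'} \mid r_{v''}$ and
$$
I_v \subseteq \phi^{-1}(I_{v'}) \subseteq I_{v''}.
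$$
By Lemma \ref{gw}b with $r = p$, there are no inclusions between the inertia groups of distinct primes in $T_K$, or in $T_L$. Thus $v'' = v$, and the theorem follows by symmetry.
\end{proof}

\section{Lifting with one new prime} \label{lifting}

In this section, we solve the lifting problem that is needed for Theorem B. The result is Theorem \ref{oneprime}. We suppose that $p$ is odd and that $F$ is a number field not containing $\mu_p$.

\subsection{The lifting problem} \label{problem}

Let $\kappa = \kappa_F \colon G_F \to 1+p\zp$ be the pro-$p$ part of the cyclotomic character. A \emph{tame pair} at $v \in T_F$ is a pair $(\tau_v,\sigma_v)$ in a decomposition group at $v$ in $G_F$ such that $\tau_v$ lies in the inertia group and generates its maximal pro-$p$ quotient, and $\sigma_v$ is a Frobenius element. The maximal pro-$p$ quotient of the decomposition group is generated by a tame pair subject to the one relation
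$$
\sigma_v\tau_v\sigma_v^{-1} = \tau_v^{\N v},
$$
and $\kappa(\sigma_v) = \N v$. The set of tame pairs at $v$ is compact and stable under conjugation.

We fix the following data:
\begin{itemize}
\item a pro-$p$ group $\Pi$ of class at most two, and an open normal subgroup $U$;
\item an element $\tau \in \Pi$ with finite normal closure $V$;
\item a surjection $\rho \colon G_F \to \Pi/V$ through which $\kappa$ factors, so that $\kappa$ is also a character of $\Pi$;
\item an element $\sigma \in \Pi$ with $\kappa(\sigma) \neq 1$ and $\sigma\tau\sigma^{-1} = \tau^{\kappa(\sigma)}$;
\item a finite set $\Sigma$ of places, containing those over $p$ and $\infty$, outside of which $\rho$ is unramified;
\item for each $v \in \Sigma$, a lift $\rho_v \colon G_{F_v} \to \Pi$ of the restriction of $\rho$ to a decomposition group at $v$.
\end{itemize}
We say that a lift $G_F \to \Pi$ of $\rho$ is \emph{adapted} to a prime $w \notin \Sigma$ if it is unramified outside $\Sigma \cup \{w\}$ and its restriction at each $v \in \Sigma$ is conjugate to $\rho_v$ by an element of $V$.

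Since $\Pi$ has class at most two, $V$ is abelian, and $\Pi$ acts on it through an abelian quotient. We write $V$ additively when viewing it as a $G_F$-module. It is generated as a module by $\tau$, so $\sigma$ acts on all of $V$ as the scalar $\kappa(\sigma)$. The product of a lift of $\rho$ with a $1$-cocycle valued in $V$ is again a lift, and cohomologous cocycles give $V$-conjugate lifts.

Let $r$ be the largest power of $p$ dividing $\kappa(\sigma)-1$, and let $q$ be a power of $p$ that is divisible by $r$ and kills $V$. We are free to shrink $U$, so we suppose that $U \cap V = 1$ and $\kappa(U) \subseteq 1+q\zp$. In particular, $U$ centralizes $V$. Fix a generator $\zeta$ of $\mu_q$, and define a homomorphism of groups
$$
j \colon \mu_q \to V, \qquad j(\zeta) = \tau.
$$
At any prime not over $p$, we use $\theta$ to denote the tame character from the inertia group onto $\mu_q$.

Our first step is a standard application of duality, of the kind used in \cite{klr}.

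\begin{proposition} \label{cheb}
There exist a prime $u \in T_F \setminus \Sigma$, a lift $\rho_1$ adapted to $u$, and a decomposition group at $u$ with Frobenius element $\sigma_u$, such that $\rho_1 = j \circ \theta$ on its inertia subgroup and $\rho_1(\sigma_u) \in V\sigma U$.
\end{proposition}

\begin{proof}
Set $V^* = \Hom(V,\mu_q)$. Let $F_1$ be the compositum of $F(\mu_p)$ and the field cut out by $G_F \to \Pi/VU$. Then $G_{F_1}$ acts trivially on $V$ and $\mu_q$, and
$$
\Gal(F_1/F) \cong \Pi/VU \times \Gal(F(\mu_p)/F).
$$
The second factor has order prime to $p$ and fixes no nonzero element of $V^*$. Therefore $H^1(\Gal(F_1/F),V^*) = 0$, and restriction is an injection
\begin{equation} \label{resinj}
H^1(F,V^*) \hookrightarrow \Hom(G_{F_1},V^*).
\end{equation}
So locally trivial classes in $H^1(F,V^*)$ are trivial, and by Poitou--Tate duality the same holds in $H^2(F,V)$. As $\rho$ has unramified local lifts outside $\Sigma$, it has a global lift $\rho_0$. This is unramified outside a finite set $\Sigma_0 \supseteq \Sigma$, because $V$ injects into $\Pi/U$. Choose an unramified local lift $\rho_v$ for each $v \in \Sigma_0 \setminus \Sigma$. For $v \in \Sigma_0$, let $b_v \in H^1(F_v,V)$ be the class of the cocycle $\rho_v\rho_0^{-1}$.

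Let $\Xi$ be the finite group of classes in $H^1(F,V^*)$ that are unramified outside $\Sigma_0$. Choose $g_0 \in G_F$ that fixes $\mu_p$ and satisfies $\rho(g_0) = \sigma V$. Every $g \in G_{F_1}g_0$ commutes with $j$, so
$$
\epsilon_g(\xi) = \xi(g) \circ j \in \End(\mu_q) = \Z/q\Z
$$
depends only on the class of the cocycle $\xi$. We claim that every homomorphism $\Xi \to \Z/q\Z$ is some $\epsilon_g$. We have $\xi(hg_0) = \xi(h) + \xi(g_0)$ for $h \in G_{F_1}$. If the claim failed, there would thus be a nonzero $\xi \in \Xi$ such that every element of $\xi(G_{F_1})$ kills $\tau$. But $\xi(G_{F_1})$ is a $G_F$-submodule of $V^*$ and $\tau$ generates $V$, so this contradicts \eqref{resinj}.

Suppose that $u \notin \Sigma_0$ has a Frobenius element $\sigma_u \in G_{F_1}g_0$. Then $u \in T_F$, and $j$ is equivariant for the decomposition group. Let $b_u \in H^1(F_u,V)$ be the image under $j$ of the Kummer class of a uniformizer. By local class field theory, $\inv_u(b_u \cup \xi_u) = \pm\epsilon_{\sigma_u}(\xi)/q$ for $\xi \in \Xi$, with a sign that depends only on conventions. By the claim and the Chebotarev density theorem, we may choose $u$ so that
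$$
\inv_u(b_u \cup \xi_u) + \sum_{v \in \Sigma_0} \inv_v(b_v \cup \xi_v) = 0 \qquad \text{for all } \xi \in \Xi.
$$
Poitou--Tate duality \cite[Section 8.6]{nsw} now provides a class in $H^1(F,V)$ that is unramified outside $\Sigma_0 \cup \{u\}$, equals $b_v$ at each $v \in \Sigma_0$, and differs from $b_u$ at $u$ by an unramified class. Multiplying $\rho_0$ by a cocycle in this class gives $\rho_1$.
\end{proof}

\subsection{Spins} \label{spins}

To remove the factor $V$ from the conclusion of Proposition \ref{cheb}, we need primes with prescribed spins. This is our only use of Bunyakovsky's conjecture.

Let $E$ be a finite abelian extension of $F$ containing $\mu_r$. Set $\mc{G} = \Gal(E/F)$ and $n = [E:\Q]$, and let $\omega \colon \mc{G} \to (\Z/r\Z)^{\times}$ give the action on $\mu_r$. Let $\bar{V}$ be a $(\Z/r\Z)[\mc{G}]$-module generated by an element $\bar{\tau}$. We suppose that some $\iota \in \mc{G}$ acts trivially on $\bar{V}$ and nontrivially on $\mu_p$. Let $J \colon \mu_r \to \bar{V}$ be the homomorphism that takes a fixed generator $\zeta_r$ to $\bar{\tau}$, and set $J_h = h \circ J \circ h^{-1}$ for $h \in \mc{G}$.

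Let $Q$ be a finite set of rational primes that contains $p$ and all primes up to $n$. For each prime $\mf{q}$ of $E$ over $Q$, let $Z_{\mf{q}}$ be a nonempty open subset of $E_{\mf{q}}^{\times}$ on which the valuation takes a constant value $a_{\mf{q}} \ge 0$. Set $\mf{a} = \prod \mf{q}^{a_{\mf{q}}}$. Residue symbols and Hilbert symbols below have values in $\mu_r$.

\begin{lemma} \label{spin}
Assume Bunyakovsky's conjecture, and let $x_0 \in \bar{V}$. There exist an element $\alpha \in \mc{O}_E$ lying in every $Z_{\mf{q}}$ and a prime $\mf{w}$ of $E$ not over $Q$ such that $(\alpha) = \mf{a}\mf{w}$, the conjugates $h\alpha$ for $h \neq 1$ are prime to $\mf{w}$, and
$$
\sum_{h \neq 1} J_h\prs{h\alpha}{\mf{w}} \equiv x_0 \bmod \Z\bar{\tau}.
$$
\end{lemma}

\begin{proof}
For the elements $h \neq 1$ of $\mc{G}$, choose distinct rational primes $\ell_h > rn+1$ outside $Q$ that split completely in $E$, and choose a prime $\mf{l}_h$ over each. By the Chinese remainder theorem, there exists $\beta \in \mc{O}_E$ that lies in every $Z_{\mf{q}}$ and has the following property for each $h \neq 1$. The $n$ images of $\beta$ in $\Z_{\ell_h}$ are distinct modulo $\ell_h^2$, and the only two that agree modulo $\ell_h$ are those at $\mf{l}_h$ and $h^{-1}\mf{l}_h$. In particular, $E = \Q(\beta)$, and the elements
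$$
\delta_h = h\beta - \beta
$$
are nonzero. Let $Q'$ be the union of $Q$ and the set of primes dividing the norm of some $\delta_h$.

We look for $\alpha$ of the form $\beta + t$ with $t \in \Z$. Suppose that $(\beta+t) = \mf{a}\mf{w}$ for a prime $\mf{w}$ not over $Q'$. Then $h\alpha \equiv \delta_h \bmod \mf{w}$, so $h\alpha$ is prime to $\mf{w}$. Normalize the Hilbert symbol so that $(x,y)_{\mf{l}} = (x/\mf{l})^{\ord_{\mf{l}} y}$ when $\mf{l} \nmid p$ and $x$ is a unit at $\mf{l}$. The product formula gives
$$
\prs{h\alpha}{\mf{w}} = (\delta_h,\alpha)_{\mf{w}} = \prod_{\ell \in Q'} \prod_{\mf{l} \mid \ell} (\beta+t,\delta_h)_{\mf{l}}.
$$
The sum in the statement is therefore $\sum_{\ell \in Q'} s_{\ell}(t)$, where
$$
s_{\ell}(t) = \sum_{h \neq 1} \sum_{\mf{l} \mid \ell} J_h\bigl((\beta+t,\delta_h)_{\mf{l}}\bigr).
$$
The function $s_{\ell}$ is defined and locally constant on the set of $t \in \Z_{\ell}$ for which $\beta+t$ is nonzero in each $E_{\mf{l}}$ with $\mf{l} \mid \ell$.

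We compute $s_{\ell}(t)$ for $\ell = \ell_h$, supposing that $\beta+t$ is a unit at all primes over $\ell$. By the choice of $\beta$, the only pairs $(h',\mf{l})$ with $\mf{l} \mid \ell$ and $\mf{l} \mid \delta_{h'}$ are $(h,\mf{l}_h)$ and $(h^{-1},h^{-1}\mf{l}_h)$, and the valuation is $1$ in both cases. Write the residue symbol of $\beta+t$ at $\mf{l}_h$ as $\zeta_r^k$. As $h\beta \equiv \beta \bmod \mf{l}_h$, its symbol at $h^{-1}\mf{l}_h$ is $h^{-1}(\zeta_r^k)$. Hence
\begin{equation} \label{eh}
s_{\ell}(t) = J_h(\zeta_r^k) + J_{h^{-1}}(h^{-1}(\zeta_r^k)) = ke_h, \qquad e_h = \omega(h)^{-1}h\bar{\tau} + h^{-1}\bar{\tau}.
\end{equation}
Each value of $k$ occurs for $(\ell-1)/r > n$ residues $t$ modulo $\ell$, and the unit condition excludes at most $n$ residues. So $s_{\ell}$ attains every multiple of $e_h$.

Setting $e_1 = 2\bar{\tau}$, we have
$$
e_{h\iota} - e_h = (\omega(\iota)^{-1}-1)\,\omega(h)^{-1}h\bar{\tau}
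$$
for all $h \in \mc{G}$, and $\omega(\iota)^{-1}-1$ is a unit. Thus $\bar{\tau}$ and the $e_h$ for $h \neq 1$ generate $\bar{V}$ as a group.

Now take $t_{\ell} = 0$ for $\ell \in Q$. For the other $\ell \in Q'$, choose $t_{\ell} \in \Z_{\ell}$ such that $\beta+t_{\ell}$ is a unit at all primes over $\ell$, which is possible as $\ell > n$. By what we have shown, the choices at the primes $\ell_h$ can be made so that
$$
\sum_{\ell \in Q'} s_{\ell}(t_{\ell}) \equiv x_0 \bmod \Z\bar{\tau}.
$$
Let $M$ be a large power of $\prod_{\ell \in Q'} \ell$, divisible by $\N\mf{a}$, and let $t_0 \in \Z$ be congruent to each $t_{\ell}$ modulo $M\Z_{\ell}$. For all $t \equiv t_0 \bmod M$, we then have $s_{\ell}(t) = s_{\ell}(t_{\ell})$ for $\ell \in Q'$, and $\beta+t$ lies in every $Z_{\mf{q}}$. The polynomial
$$
\Phi(x) = \frac{\N_{E/\Q}(\beta + t_0 + Mx)}{\N\mf{a}} \in \Z[x]
$$
is irreducible over $\Q$ and has positive leading coefficient. Its values are prime to every $\ell \in Q'$. Modulo any other prime $\ell$, it has at most $n < \ell$ roots. By the conjecture, $\Phi(x)$ is prime for some $x \in \Z$, and $\alpha = \beta+t_0+Mx$ is as required.
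\end{proof}

\begin{remark}
If $\mu_r \subset F$, then \eqref{eh} produces only the symmetric elements $(h+h^{-1})\bar{\tau}$, as one expects from the reciprocity law. This is one of the reasons that our argument does not apply to $p = 2$.
\end{remark}

\subsection{Control of the Frobenius element}

We return to the setting of Section \ref{problem}.

\begin{theorem} \label{oneprime}
Assume Bunyakovsky's conjecture. There exist a prime $w \in T_F \setminus \Sigma$, a lift $\tilde{\rho}$ adapted to $w$, and a tame pair $(\tau_w,\sigma_w)$ with $\tilde{\rho}(\tau_w) = \tau$ and $\tilde{\rho}(\sigma_w) \in \sigma U$.
\end{theorem}

\begin{proof}
Take $u$, $\rho_1$, and $\sigma_u$ as in Proposition \ref{cheb}, and write $\rho_1(\sigma_u) \in x_1\sigma U$ with $x_1 \in V$. We will move the ramification from $u$ to a new prime whose spins cancel $x_1$.

Let $\Omega$ be the compositum of $F(\mu_p)$ and the field cut out by $\rho_1$ modulo $U$. The group $\Gal(\Omega/F)$ has class at most two. Let $g$ be the image of $\sigma_u$ in it, and let $E$ be the fixed field of $g$ and the commutator subgroup. Then both $E/F$ and $\Omega/E$ are abelian.

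The field cut out by the actions on $V$ and $\mu_q$ is an abelian extension of $F$ in $\Omega$ that is unramified outside $\Sigma$. Let $E_0$ be its subfield fixed by $g$. Then $F(\mu_r) \subseteq E_0 \subseteq E$, the prime $u$ splits completely in $E_0$, and $j$ is $G_{E_0}$-equivariant. So $j_h = h \circ j \circ h^{-1}$ depends only on the restriction of $h \in G_F$ to $E_0$.

The group $G_{E_0}$ acts trivially on $\bar{V} = V/rV$. Let $\bar{\tau}$ be the image of $\tau$, and set $\zeta_r = \zeta^{q/r}$. Then
\begin{equation} \label{jJ}
j_h(\eta) \equiv J_h(\eta^{q/r}) \bmod rV \qquad \text{for } \eta \in \mu_q.
\end{equation}
Any nontrivial element of $\mc{G} = \Gal(E/F)$ of order prime to $p$ serves as $\iota$. We are thus in the setting of Section \ref{spins}.

Let $\mf{u}$ be the prime of $E$ singled out by our decomposition group at $u$. Its residue degree over $u$ is one, as $g$ fixes $E$. Choose a uniformizer $\varpi$ of $E_{\mf{u}}$ with local Artin symbol $g \in \Gal(\Omega/E)$. Let $Q$ contain the primes below $u$ and below the finite places of $\Sigma$, and set $e = q[\Omega:E]$. Take $Z_{\mf{q}}$ to be the group of $e$th powers of local units for $\mf{q} \neq \mf{u}$, and take $Z_{\mf{u}}$ to be $\varpi^{e-1}$ times that group. Lemma \ref{spin} with $x_0 = -x_1$ gives $\alpha$ with
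$$
(\alpha) = \mf{u}^{e-1}\mf{w}.
$$
No $h \neq 1$ fixes $\mf{w}$, so the prime $w$ of $F$ below $\mf{w}$ splits completely in $E$ and lies in $T_F$. Artin reciprocity for $\alpha$ shows that the Frobenius element of $\mf{w}$ in $\Gal(\Omega/E)$ is $g$.

Set $a = \N_{E/E_0}\alpha$, and write $[\,\cdot\,]$ for Kummer classes with coefficients in $\mu_q$. Define
$$
b = \cor_{E_0/F}\, j_*[a] \in H^1(F,V).
$$
This class is trivial at the places in $\Sigma$, since $\alpha$ is locally a $q$th power above them, and it is unramified outside $\Sigma \cup \{u,w\}$. On a decomposition group at a prime that splits completely in $E_0$, it restricts to
\begin{equation} \label{mackey}
\sum_{h \in \Gal(E_0/F)} (j_h)_*[ha].
\end{equation}
At the prime of $E_0$ below $\mf{u}$, the element $a$ has valuation $e-1$, and its other conjugates are units. Therefore $b = -j \circ \theta$ on inertia at $u$. It follows that the product $\tilde{\rho}$ of any cocycle in $b$ with $\rho_1$ is unramified at $u$, and hence is adapted to $w$.

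Choose a decomposition group at $\mf{w}$ and a tame pair $(\tau_w,\sigma_w)$ in it with $\theta(\tau_w) = \zeta$. On this group, \eqref{mackey} equals $\sum_{h \in \mc{G}} (j_h)_*[h\alpha]$. We represent $b$ by a cocycle whose restriction is a corresponding sum of Kummer cocycles. Only the term for $h = 1$ is ramified, so $\tilde{\rho}(\tau_w) = b(\tau_w) = \tau$. By \eqref{jJ} and the choice of $\alpha$,
$$
b(\sigma_w) \equiv \sum_{h \neq 1} J_h\prs{h\alpha}{\mf{w}} \equiv -x_1 \bmod rV + \Z\tau.
$$
Since $\sigma_w$ restricts to $g$ on $\Omega$, we have $\rho_1(\sigma_w) \in x_1\sigma U$. Hence $\tilde{\rho}(\sigma_w) \in x\sigma U$, where
$$
x = k\tau + (\kappa(\sigma)-1)y
$$
for some $k \in \Z$ and $y \in V$. Replacing $\sigma_w$ by $\tau_w^{-k}\sigma_w$ and conjugating $\tilde{\rho}$ by $y$ completes the proof.
\end{proof}

\section{Class three and beyond} \label{three}

In this section, we deduce Theorem B from Theorem \ref{oneprime}. For a finite subset $S$ of $T_F$, let $P_{F,S}$ be the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $S$, $p$, and $\infty$, and let $P_{F,S}^{(c)}$ be its maximal quotient of class at most $c$. The group $P_F^{(c)}$ is the inverse limit of the $P_{F,S}^{(c)}$. We use the same symbol for an element of $G_F$ and its images in these quotients.

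Until Section \ref{arbitrary}, we suppose that $p$ is odd and that our number fields are $p$-rational and do not contain $\mu_p$.

\subsection{Presentations}

Set $d = r_2(F)+1$. By a \emph{frame} for $F$, we mean elements $x_1, \ldots, x_d$ of $G_F$ that map to a basis of the free pro-$p$ group $P_{F,\varnothing}$.

\begin{lemma} \label{pres}
No completion of $F$ at a prime over $p$ contains $\mu_p$. Given a frame and a tame pair at each $v \in S$, the pro-$p$ group $P_{F,S}$ has a presentation with generators $x_i$ and $\tau_v$ and relations
$$
s_v\tau_vs_v^{-1} = \tau_v^{\N v} \qquad (v \in S),
$$
where $s_v$ is any element of the free pro-$p$ group on the generators that maps to $\sigma_v$. In particular, $P_{F,S}^{(1)} \cong \zp^d \times \prod_{v \in S} \Z/r_v\Z$ on these generators.
\end{lemma}

\begin{proof}
Let $B_S \subseteq F^{\times}/F^{\times p}$ consist of the classes that have valuation divisible by $p$ everywhere and are locally trivial at $S$ and above $p$. Let $s$ be the number of primes over $p$ whose completions contain $\mu_p$. By theorems of Shafarevich and Koch \cite[Chapter 11]{koch}, valid for any number field not containing $\mu_p$, we have
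\begin{equation} \label{rank}
\dim H^1(P_{F,S},\Z/p\Z) = d + |S| + s + \dim B_S,
\end{equation}
and the group of locally trivial classes in $H^2(P_{F,S},\Z/p\Z)$ embeds in the dual of $B_S$. Taking $S = \varnothing$, we find that $s = 0$ and $B_{\varnothing} = 0$, so $B_S = 0$ for all $S$. The $x_i$ and $\tau_v$ generate $P_{F,S}$, and they do so minimally by \eqref{rank}. As there are no nonzero locally trivial classes in $H^2$, the relations of the local groups generate all relations. The local groups above $p$ are free, since $s = 0$.
\end{proof}

\begin{lemma} \label{central}
Let $\Pi$ be a finitely generated pro-$p$ group of class at most $c$. Suppose that $\sigma\tau\sigma^{-1} = \tau^k$ in $\Pi$, where $k \neq 1$, and let $r$ be the largest power of $p$ dividing $k-1$. Then the normal closure of $\tau$ is finite of exponent dividing $r^c$. If $c \le 3$, then every $r^3$th power in $\Pi$ commutes with $\tau$.
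\end{lemma}

\begin{proof}
Let $V_1$ be the normal closure, and set $V_{i+1} = [\Pi,V_i]$. The group $V_1/V_2$ is generated by $\tau$ and killed by $r$. By bilinearity of the commutator, every $V_i/V_{i+1}$ is finite and killed by $r$, and $V_{c+1} = 1$. This proves the first statement, for any $p$. If $c \le 3$, then
$$
[g^m,\tau] = [g,\tau]^m\,[g,[g,\tau]]^{m(m-1)/2}
$$
for all $g \in \Pi$. This is trivial for $m = r^3$, as $p$ is odd.
\end{proof}

For a pro-$p$ group $\Pi$, we write $\Pi^m$ for the subgroup generated by $m$th powers. Let $K$ and $L$ be fields with $r_2(K) = r_2(L)$. Let $v \mapsto v'$ be a bijection between finite sets $S \subset T_K$ and $S' \subset T_L$ such that
\begin{equation} \label{norms}
r_v = r_{v'} \quad \text{and} \quad \N v \equiv \N v' \bmod r_v^3 \qquad \text{for all } v \in S.
\end{equation}
We say that a homomorphism $\phi \colon P_{K,S}^{(c)} \to P_{L,S'}^{(c)}$ \emph{matches} tame pairs at $v$ and $v'$ if
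$$
\phi(\tau_v) = \tau_{v'} \quad \text{and} \quad \phi(\sigma_v) \in \sigma_{v'}\bigl(P_{L,S'}^{(c)}\bigr)^{r_v^3}.
$$
Matching the tame pairs in one class is enough to give an isomorphism in the next.

\begin{lemma} \label{raise}
Let $c \in \{1,2\}$. Fix frames $(x_i)$ and $(x_i')$ for $K$ and $L$, and fix tame pairs at the primes in $S$ and $S'$. Suppose that an isomorphism $P_{K,S}^{(c)} \to P_{L,S'}^{(c)}$ takes each $x_i$ to $x_i'$ and matches all of these pairs. Then there is an isomorphism $P_{K,S}^{(c+1)} \to P_{L,S'}^{(c+1)}$ with $x_i \mapsto x_i'$ and $\tau_v \mapsto \tau_{v'}$.
\end{lemma}

\begin{proof}
Map the free group of Lemma \ref{pres} to $\Pi = P_{L,S'}^{(c+1)}$ by the stated rule. This lifts the given isomorphism, and the kernel of $\Pi \to P_{L,S'}^{(c)}$ is central. So $s_v$ maps to $\sigma_{v'}y$, where $y$ is the product of a central element and an element of $\Pi^{r_v^3}$. By Lemma \ref{central}, $y$ commutes with $\tau_{v'}$, and by \eqref{norms} we have $\tau_{v'}^{\N v} = \tau_{v'}^{\N v'}$. The relations are therefore satisfied, and we obtain a homomorphism $P_{K,S}^{(c+1)} \to \Pi$. Exchanging $K$ and $L$ gives its inverse.
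\end{proof}

\subsection{Matchings}

A \emph{matching} consists of a bijection $S \to S'$ satisfying \eqref{norms} and an isomorphism
$$
\phi \colon P_{K,S}^{(2)} \to P_{L,S'}^{(2)}
$$
such that $\kappa_L \circ \phi = \kappa_K$ and, for each $v \in S$, the map $\phi$ matches some tame pairs at $v$ and $v'$. The notion is symmetric in $K$ and $L$. One matching \emph{extends} another if its bijection extends that of the other and its isomorphism induces that of the other on quotients.

\begin{proposition} \label{extend}
Assume Bunyakovsky's conjecture. For any $w \in T_K \setminus S$, a matching defined on $S$ extends to a matching defined on $S \cup \{w\}$.
\end{proposition}

\begin{proof}
We set up a lifting problem over $F = L$. Let $\Pi = P_{K,S \cup \{w\}}^{(2)}$, let $U = \Pi^{r_w^3}$, and let $(\tau,\sigma)$ be the image in $\Pi$ of a tame pair at $w$. The normal closure $V$ of $\tau$ is finite by Lemma \ref{central}, and $\Pi/V = P_{K,S}^{(2)}$. Let $\rho \colon G_L \to \Pi/V$ be induced by $\phi^{-1}$. The character $\kappa_L$ factors through $\rho$ and induces $\kappa_K$ on $\Pi$, so its value on $\sigma$ is $\N w$.

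Let $\Sigma$ consist of $S'$ and the places over $p$ and $\infty$. Local lifts exist at the latter places, since their pro-$p$ Galois groups are free or trivial. For $v \in S$, take tame pairs that $\phi$ matches. There is $y_v \in \Pi^{r_v^3}$ such that $\sigma_vy_v$ lifts $\rho(\sigma_{v'})$. By Lemma \ref{central} and \eqref{norms}, the rule
$$
\tau_{v'} \mapsto \tau_v, \qquad \sigma_{v'} \mapsto \sigma_vy_v
$$
respects the local relation, so it defines a local lift at $v'$.

Theorem \ref{oneprime} now gives a prime $w' \in T_L \setminus S'$ and a homomorphism
$$
\psi \colon P_{L,S' \cup \{w'\}}^{(2)} \to \Pi
$$
that lifts $\phi^{-1}$, with $\psi(\tau_{w'}) = \tau$ and $\psi(\sigma_{w'}) \in \sigma U$. We have $\kappa_K \circ \psi = \kappa_L$, and evaluating at $\sigma_{w'}$ shows that \eqref{norms} holds for $w$ and $w'$. As conjugates of tame pairs are tame pairs, $\psi$ matches some tame pairs at $v'$ and $v$ for every $v \in S \cup \{w\}$.

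It remains to see that $\psi$ is an isomorphism. Choose a frame $(x_i')$ for $L$, and let $x_i \in G_K$ lift $\psi(x_i')$. Since $\phi$ induces an isomorphism $P_{K,\varnothing}^{(2)} \to P_{L,\varnothing}^{(2)}$, the $x_i$ form a frame for $K$. By the last statement of Lemma \ref{pres}, $\psi$ is an isomorphism on abelianizations. Lemma \ref{raise} with $c = 1$ then gives an isomorphism that agrees with $\psi$ on generators, and so equals $\psi$. Its inverse is the required extension.
\end{proof}

\begin{theorem} \label{classthree}
If $P_K^{(3)} \cong P_L^{(3)}$, then $r_2(K) = r_2(L)$ and $m_K = m_L$. Under Bunyakovsky's conjecture, the converse holds.
\end{theorem}

\begin{proof}
The quotient of $A_F$ by the subgroup generated by the $I_v$ for $v \in T_F$ is free over $\zp$ of rank $r_2(F)+1$. By the Chebotarev density theorem, $m_F$ is the least value of $r_v$ on $T_F$. The first statement therefore follows from Theorem \ref{shuffle}.

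Conversely, suppose that the invariants agree. The groups $P_{K,\varnothing}$ and $P_{L,\varnothing}$ are free of the same rank, and $\kappa_K$ and $\kappa_L$ have the same image $1+m_K\zp$. Each group has a basis on which $\kappa$ takes the values $1+m_K, 1, \ldots, 1$, so there is a matching with $S = S' = \varnothing$. Enumerate $T_K$ and $T_L$, and apply Proposition \ref{extend} alternately to the first unused prime of each field. We obtain a sequence of matchings
$$
\phi_n \colon P_{K,S_n}^{(2)} \to P_{L,S_n'}^{(2)},
$$
each extending the last, such that the $S_n$ exhaust $T_K$ and the $S_n'$ exhaust $T_L$.

For fixed $v$ and large $n$, the choices of tame pairs at $v$ and $v'$ that $\phi_n$ matches form a decreasing sequence of nonempty compact sets. We fix a choice in their intersection. We also fix a frame $(x_i)$ for $K$ and, again by compactness, a frame $(x_i')$ for $L$ with $\phi_n(x_i) = x_i'$ for all $n$. Lemma \ref{raise} with $c = 2$ gives isomorphisms
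$$
P_{K,S_n}^{(3)} \to P_{L,S_n'}^{(3)}, \qquad x_i \mapsto x_i', \quad \tau_v \mapsto \tau_{v'}.
$$
They are compatible as $n$ varies, as one sees on generators. Their inverse limit is an isomorphism $P_K^{(3)} \to P_L^{(3)}$.
\end{proof}

\begin{corollary} \label{example}
Assume Bunyakovsky's conjecture. Let $K$ and $L$ be imaginary quadratic fields of class number one other than $\Q(\sqrt{-3})$. Then the maximal quotients of $G_K$ and $G_L$ that have odd order and are nilpotent of class at most three are isomorphic.
\end{corollary}

\begin{proof}
These quotients are the products over odd $p$ of the groups $P_K^{(3)}$ and $P_L^{(3)}$. For such a field and any odd $p$, we have $s = 0$ and $B_{\varnothing} = 0$ in the notation of the proof of Lemma \ref{pres}. The results of Shafarevich and Koch quoted there show that the field is $p$-rational. It has $r_2 = 1$ and $m = p$, so Theorem \ref{classthree} applies.
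\end{proof}

\subsection{Arbitrary class} \label{arbitrary}

We end with the weaker statement that we can prove in every class. Here $p$ is any prime, and no conjecture is assumed. The fields in \eqref{five} are also $2$-rational, as they have odd class number and one prime over $2$, so the result applies to them for all $p$.

\begin{proposition} \label{allc}
Let $K$ and $L$ be $p$-rational number fields with $r_2(K) = r_2(L)$. For every $c \ge 1$, the group $P_L^{(c)}$ is a quotient of $P_K^{(c)}$.
\end{proposition}

\begin{proof}
Enumerate $T_L$ as $v_1, v_2, \ldots$, and let $C_i$ be cyclic of order $r_{v_i}^c$. Let $\Gamma_n$ be the maximal quotient of class at most $c$ of the free pro-$p$ product of $P_{K,\varnothing}$ and $C_1, \ldots, C_n$. Send a basis of $P_{K,\varnothing}$ to a frame for $L$, and send a generator of $C_i$ to a generator of inertia at $v_i$. By the first statement of Lemma \ref{central}, this gives compatible surjections from $\Gamma_n$ to $P_{L,\{v_1,\ldots,v_n\}}^{(c)}$. So $P_L^{(c)}$ is a quotient of $\varprojlim \Gamma_n$. As $G_K$ surjects onto $\Gamma_0$, it suffices to lift each surjection $G_K \to \Gamma_{n-1}$ to a surjection onto $\Gamma_n$.

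We have $\Gamma_n = V \rtimes \Gamma_{n-1}$, where $V$ is the normal closure of $C_n$. It is finite, since $\Gamma_n$ is finitely generated and nilpotent. Choose an open normal subgroup $U$ of $\Gamma_{n-1}$ that centralizes $V$ and lies in the Frattini subgroup. By Shafarevich's theorem \cite[Section 9.6]{nsw}, every finite split embedding problem over $K$ with nilpotent kernel has a surjective solution. Thus $G_K \to \Gamma_{n-1}/U$ lifts to a surjection onto $\Gamma_n/U$. Together with the given map to $\Gamma_{n-1}$, this defines a lift to $\Gamma_n$, which is surjective because $U$ lies in the Frattini subgroup of $\Gamma_n$.
\end{proof}

\end{document}
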